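\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt,parsep=0pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ind}{\mathbf1}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\widehat{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title[A lattice proof of the half-space PNG formula]
{Half-space polynuclear growth:\\ a lattice proof of the Fredholm--Pfaffian formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

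\begin{abstract}
We give a short proof of the Fredholm--Pfaffian formula of Chen and Zhang for
the multipoint distributions of half-space polynuclear growth, for all boundary
rates and initial profiles covered by their theorem. We show that the formula
has an exact counterpart in a half-space Bernoulli last passage model. There the
Pfaffian is finite, and it is a martingale when the lattice is filled one cell
at a time. A Poisson limit gives the theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Polynuclear growth (PNG) is a solvable member of the Kardar--Parisi--Zhang (KPZ)
class~\cite{KPZ86}. Its fluctuations were first computed for special initial
data: see~\cite{PS00} for one-point laws, \cite{PS02,Joh03} for the multipoint
laws of the droplet, and~\cite{BFS08} for those of the flat profile. Matetski,
Quastel, and Remenik~\cite{MQR} treated general deterministic data on the line,
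using a Fredholm determinant built from random walk hitting probabilities. They
found it as a limit of a formula for parallel TASEP~\cite{MR23}. They proved it
by checking the backward equation, as Nica, Quastel, and Remenik~\cite{NQR20}
had done for TASEP.

On the half-line, Sasamoto and Imamura~\cite{SI04} solved the droplet at
boundary rates $0$ and $1$. Pfaffian formulas for half-space TASEP with general
initial data were obtained by Zhang~\cite{Zhang24} and by de Gier, Mead,
Remenik, and Wheeler~\cite{GMRW25}. Chen and Zhang~\cite{CZ26} then found and
proved the formula for half-space PNG with general initial data and arbitrary
boundary rate. Chen~\cite{Chen26} used it to establish convergence to the
half-space KPZ fixed point.

The proof in~\cite{CZ26}, which is the only one we know of, verifies a
Kolmogorov equation in continuous time. Much of the work comes from the
uncountable state space and from the times at which the Pfaffian is not
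differentiable. In this paper we prove the same theorem by doing the
verification on a lattice, where it is a finite induction.

\subsection{The half-space PNG model}
Let $\cX$ be the set of upper semicontinuous functions
$h:[0,\infty)\to\ZZ\cup\{-\infty\}$ that are locally constant outside a locally
finite set of \emph{breakpoints}. We count $0$ as a breakpoint. For such $h$,
\begin{equation}\label{eq:usc}
 \text{every $y\ge0$ has a neighborhood on which }h\le h(y).
\end{equation}
Fix $c\ge0$. The \emph{nucleations} are the points $\zeta=(s,y)$ of a Poisson
process on $(0,\infty)\times[0,\infty)$ with intensity
$ds\,(2\,dy+c\,\delta_0(dy))$. Each one raises the height at position $y$ by one
at time $s$, with $-\infty+1=-\infty$. Between nucleations the profile spreads
at unit speed: in time $s$, the profile $h$ becomes
\[
 r_0(s,y):=\max\{h(y'):y'\ge0,\ |y'-y|\le s\}.
\]
We write $h(t,x)$ for the height at time $t$ when the initial profile is $h$,
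and $\PP_h^c$ for its law. Put $(s,y)\preceq(s',y')$ if $|y'-y|\le s'-s$.
Induction on the number of nucleations gives the usual last passage formula
\begin{equation}\label{eq:lpp}
 h(t,x)=r_0(t,x)\vee
 \max_{\zeta_1\preceq\cdots\preceq\zeta_k\preceq(t,x)}\bigl(r_0(\zeta_1)+k\bigr),
\end{equation}
where the maximum is over nonempty chains of distinct nucleations.

\subsection{The multipoint Pfaffian formula}
We recall the kernel of~\cite{CZ26}. Operators act on functions on $\ZZ$, and
$*$ denotes transposition. Let $1_m$ be multiplication by $\ind_{\{u>m\}}$, with
$1_{-\infty}=I$, and set
\[
 \tau_\pm f(u)=f(u\pm1),\quad \nabla=\tfrac12(\tau_+-\tau_-),\quad
 \Delta=\tau_++\tau_--2I,\quad S_{t,x}=e^{2t\nabla+x\Delta}.
\]
The boundary rate enters through two convolution kernels,
\[
 H(u,v)=-H(v,u)=\tfrac12c^{v-u-1}\quad(v>u),\qquad
 H_-^{-1}=2(\tau_--cI)(I-c\tau_-)\sum_{k\ge0}\tau_-^{2k},
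\]
with $H(u,u)=0$. The kernel $H_-^{-1}$ is lower triangular and has bounded
entries. For $c<1$ we have $HH_-^{-1}=H_-^{-1}H=I$.

Let $X$ be the lower semicontinuous version of the random walk with generator
$\Delta$. For $0\le a\le b$ put
\[
 P_{a,b}^h(u,v)=\PP\bigl(X(y)\le h(y)\text{ for some }y\in[a,b],\ X(b)=v
 \bigm|X(a)=u\bigr),
\]
and put $P_{a,b}^h=0$ for $a>b$. With
$T_{a,b}=e^{a\Delta}P_{a,b}^he^{-b\Delta}H_-^{-1}$, define
\begin{equation}\label{eq:W}
 W_{p,q}=\begin{cases}
 T_{0,q}-T_{0,p}^*+T_{0,p}^*HT_{0,q},&p,q>0,\\
 T_{-p,q},&p<0<q,\\
 -T_{-q,p}^*,&q<0<p,\\
 0,&p,q<0.
 \end{cases}
\end{equation}
Fix $0\le x_1<\cdots<x_n$ and $r_1,\ldots,r_n\in\ZZ$. Let
\[
 J_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
 \mathcal S_j=\begin{pmatrix}S_{t,-x_j}&0\\0&HS_{t,x_j}\end{pmatrix},\quad
 V_{ij}=\begin{pmatrix}
 W_{t-x_i,t-x_j}&W_{t-x_i,t+x_j}\\W_{t+x_i,t-x_j}&W_{t+x_i,t+x_j}
 \end{pmatrix},
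\]
and let $K$ be the $2\times2$ matrix kernel on $\{1,\ldots,n\}\times\ZZ$ with
blocks
\[
 K_{ij}=1_{r_i}\left[\begin{pmatrix}
 \ind_{\{j<i\}}e^{(x_i-x_j)\Delta}&e^{x_i\Delta}He^{x_j\Delta}\\
 0&\ind_{\{i<j\}}e^{(x_j-x_i)\Delta}\end{pmatrix}
 +J_0\mathcal S_i^*V_{ij}\mathcal S_j\right]1_{r_j}.
\]
For $c\ge1$ this is understood by analytic continuation in $c$, and for
$t\in\{0,x_1,\ldots,x_n\}$ as a limit from the right in $t$. Let $J$ be block
diagonal with blocks $J_0$. The Fredholm Pfaffian of a skew kernel $M$ is
\begin{equation}\label{eq:pf}
 \Pf(J+M)=\sum_{\mathcal I}\Pf(M_{\mathcal I}),
\end{equation}
where $\mathcal I$ runs over finite subsets of $\{1,\ldots,n\}\times\ZZ$ and the
principal submatrix $M_{\mathcal I}$ keeps both components at each point of
$\mathcal I$. On a finite index set, \eqref{eq:pf} is an identity for the
ordinary Pfaffian~\cite[Section~8]{Rains}.

\begin{theorem}[Chen--Zhang {\cite[Theorem~1.1]{CZ26}}]\label{thm:main}
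For all $c\ge0$, $t\ge0$, $h\in\cX$, $0\le x_1<\cdots<x_n$, and
$r_1,\ldots,r_n\in\ZZ$,
\[
 \PP_h^c\bigl(h(t,x_j)\le r_j,\ 1\le j\le n\bigr)=\Pf(J+JK).
\]
\end{theorem}

\paragraph{\textbf{A single formula for the kernel.}}
We index the two components at $x_i$ by the \emph{labels} $\mu=(i,-)$ and
$\mu=(i,+)$, in this order, and set $p_{i,\pm}=t\pm x_i$. Define
\begin{equation}\label{eq:phi-psi}
 \psi_{i,-}=S_{t,-x_i}1_{r_i},\quad \ph_{i,+}=S_{t,x_i}1_{r_i},\qquad
 \ph_{i,-}=H_-^{-1}\psi_{i,-},\quad \psi_{i,+}=H\ph_{i,+}.
\end{equation}
For $p\in\mathbb R\cup\{\infty\}$ and $q\in\mathbb R$, let
$D_{p,q}=e^{a\Delta}P^h_{a,q}e^{-q\Delta}$ with $a=\max(0,-p)$. Abbreviate
\begin{equation}\label{eq:DG}
 D_{\mu\nu}=D_{p_\mu,p_\nu},\qquad G_\nu=D_{\infty,p_\nu}\ph_\nu.
\end{equation}
In each of the four cases of \eqref{eq:W},
\[
 W_{p,q}=D_{p,q}H_-^{-1}-(D_{q,p}H_-^{-1})^*
 +(D_{\infty,p}H_-^{-1})^*HD_{\infty,q}H_-^{-1}.
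\]
Since $J_0^2=-I$, and $H_-^{-1}\psi_\nu=\ph_\nu$ for $c<1$, the blocks of $M=JK$
are
\begin{equation}\label{eq:M}
 M_{\mu\nu}=E_{\mu\nu}-\psi_\mu^*(D_{\mu\nu}\ph_\nu)
 +(D_{\nu\mu}\ph_\mu)^*\psi_\nu-G_\mu^*HG_\nu.
\end{equation}
Here $E$ is the skew kernel determined by
\begin{equation}\label{eq:E}
 E_{(i,-),(j,-)}=0,\quad
 E_{(i,-),(j,+)}=\ind_{\{i<j\}}\psi_{i,-}^*\ph_{j,+},\quad
 E_{(i,+),(j,+)}=\psi_{i,+}^*\ph_{j,+}.
\end{equation}
By the next proposition, proved in Appendix~\ref{sec:analytic}, formula
\eqref{eq:M} gives $JK$ also when $c\ge1$ or $t\in\{0,x_1,\ldots,x_n\}$. These
cases will need no separate treatment.

\begin{proposition}\label{prop:defined}
For all $t\ge0$, the entries of \eqref{eq:M} are well defined, entire in $c$,
and right-continuous in $t$. The series \eqref{eq:pf} converges absolutely and
is right-continuous in $t$.
\end{proposition}

\subsection{Proof strategy and main contributions}
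We replace the Poisson nucleations by Bernoulli variables on a lattice of mesh
$\eps$, and count strictly increasing chains. In the bulk this is the discrete
Hammersley model of Sepp\"al\"ainen~\cite{Sep97}; see also~\cite{BEGG16}. As in
Fomin's growth diagrams~\cite{Fom95}, we move a staircase across the lattice one
cell at a time. To every staircase with heights on it we attach a kernel of the
form \eqref{eq:M}, in which $I-D_{p,q}$ is a product of projections, one for
each vertex.

The new ingredients are this lattice formula and the two local identities of
Lemma~\ref{lem:local}, one in the bulk and one at the wall. They imply that the
kernel before an update is the mean of the two possible kernels after it, and
that these two differ by rank at most two. So the Pfaffian is a martingale.
Moreover, the lattice Pfaffian is finite. Its vanishing on impossible events
follows by counting equations, and its value on the last staircase can be read
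off. Thus we need no generator, no differentiation of kernels, no matching at
exceptional times, no bound uniform in the profile, and no uniqueness theorem.
The value $-\infty$ is allowed from the start. The return to PNG uses two
elementary couplings and dominated convergence.

Several ideas are taken from earlier work. Verifying a hitting formula through
low-rank perturbations goes back to~\cite{NQR20,MQR}, and the martingale
interpretation is pointed out in~\cite{MQR}. From~\cite{CZ26} we take, besides
the formula itself, the rank-two computation for a nucleation, the use of
triangularity at the ends of a hitting interval, the form of the null vector in
Proposition~\ref{prop:support}, continuation in $c$, and the weights and jump
count of Lemma~\ref{lem:bound}. Everything we use is proved below; no result
of~\cite{CZ26} is assumed.

\subsection{Outline of the paper}
Section~\ref{sec:lattice} introduces the lattice model and proves the one-step
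backward equation. Section~\ref{sec:values} shows that the lattice Pfaffian is
finite and finds its support and terminal value. Section~\ref{sec:proof} deduces
the lattice formula and Theorem~\ref{thm:main}. Appendix~\ref{sec:analytic}
contains the estimates for the limit.

\subsection{AI statement}
This paper was written by an AI system.

\section{Backward equation on the lattice}\label{sec:lattice}

Fix $0<\eps<1$. In this section and the next, $0\le c<1$. We write $\delta_u$
for the unit vector at $u$, $(f\otimes f')(u,v)=f(u)f'(v)$, and
$f\wedge f'=f\otimes f'-f'\otimes f$.

\subsection{The lattice model and its kernel}
Let $\LL=\{w=(\alpha_w,\beta_w)\in\ZZ^2:|\beta_w|\le\alpha_w\}$, with the
coordinatewise order $\preceq$. We identify $w$ with the space-time point
$(s,y)$ given by $s+y=\eps\alpha_w$ and $s-y=\eps\beta_w$. The \emph{wall} is
the set $\{\alpha_w=\beta_w\}$, and the \emph{level} of $w$ is
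$\alpha_w+\beta_w$. Put $e_1=(1,0)$, $e_2=(0,1)$, and $w^-=w-e_1-e_2$.

Fix observation vertices $o_j=(\alpha_j,\beta_j)\in\LL$ with
$\alpha_1<\cdots<\alpha_n$ and $\beta_1>\cdots>\beta_n$. Let
$\cC_j=\{w\in\LL:w\preceq o_j\}$, and let $\Lambda$ be the finite set of
vertices of level at least two in $\bigcup_j\cC_j$. Take independent Bernoulli
variables $\omega_w$, $w\in\Lambda$, with means\footnote{At the wall,
$1-\theta_w=(1-\eps^2)/(1+\eps c)$. This number is also the mass at zero of one
of the diagonal laws in the symmetrized models of Baik and Rains~\cite{BR01}.}
\begin{equation}\label{eq:theta}
 \theta_w=\eps^2\ \text{ off the wall},\qquad
 \theta_w=\frac{\eps(\eps+c)}{1+\eps c}\ \text{ on the wall}.
\end{equation}
Start from heights $g(w)\in\ZZ\cup\{-\infty\}$ on levels $0$ and $1$ that are
nondecreasing for $\preceq$. Extend them to $\Lambda$ by
\begin{equation}\label{eq:rule}
 g(w)=\max\{g(w-e_1),\ g(w-e_2),\ g(w^-)+\omega_w\}.
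\end{equation}
Here and below, terms involving $w-e_1$ are omitted when $w$ is on the wall.

A \emph{staircase} is an infinite path in $\LL$ that starts on the wall and has
steps $e_1$ and $-e_2$. The vertices of levels $0$ and $1$ form a staircase
$\gamma_0$. We go through the vertices $w\in\Lambda$ in order of increasing
level, each time replacing $w^-$ by $w$, as in Figure~\ref{fig:update}. This
\emph{update} is always possible, since the vertices on the right of
\eqref{eq:rule} are present and have not yet been replaced. We obtain staircases
$\gamma_0,\ldots,\gamma_L$. A \emph{state} $(\gamma,g)$ is one of these
staircases with a nondecreasing height function on it. It is \emph{allowed} if
$g\le r_j$ on $\gamma\cap\cC_j$ for every $j$. Since the $o_j$ are pairwise
incomparable,
\begin{equation}\label{eq:antichain}
 o_j\not\preceq w^-\qquad(w\in\Lambda,\ 1\le j\le n).
\end{equation}
In particular, no $o_j$ is ever replaced, and $\gamma_L$ contains all of them.

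\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
 \draw[thick] (-1,0)--(0,-1)--(1,0);
 \draw[thick,dashed] (-1,0)--(0,1)--(1,0);
 \fill (-1,0) circle (1.6pt) node[left] {$w-e_1$};
 \fill (1,0) circle (1.6pt) node[right] {$w-e_2$};
 \fill (0,-1) circle (1.6pt) node[below] {$w^-$};
 \fill (0,1) circle (1.6pt) node[above] {$w$};
 \node at (-.72,-.68) {$B$};
 \node at (.72,-.68) {$A$};
 \node at (-.72,.68) {$A$};
 \node at (.72,.68) {$B$};
 \begin{scope}[xshift=4.8cm]
  \draw[gray,line width=1.5pt] (0,-1.4)--(0,1.4);
  \draw[thick] (0,-1)--(1,0);
  \draw[thick,dashed] (0,1)--(1,0);
  \fill (1,0) circle (1.6pt) node[right] {$w-e_2$};
  \fill (0,-1) circle (1.6pt) node[left] {$w^-$};
  \fill (0,1) circle (1.6pt) node[left] {$w$};
  \node at (.72,-.68) {$A$};
  \node at (.72,.68) {$B$};
 \end{scope}
\end{tikzpicture}
\caption{An update in the bulk and at the wall, with time running upward. The
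solid edges are replaced by the dashed ones. Each edge carries one of the
kernels in \eqref{eq:AB}.}
\label{fig:update}
\end{figure}

To define the kernel of a state, let
\begin{equation}\label{eq:AB}
 A=\frac{I+\eps\tau_+}{1+\eps},\qquad B=A^*=\frac{I+\eps\tau_-}{1+\eps},\qquad
 S_{(\alpha,\beta)}=A^\alpha B^{-\beta}.
\end{equation}
The kernels $A^{\pm1}$ are upper triangular, $B^{\pm1}$ are lower triangular,
and $S_{(\beta,\alpha)}^*=S_{(\alpha,\beta)}^{-1}$. For consecutive vertices
$w,w'$ of a staircase, $S_w^{-1}S_{w'}$ is $A$ if the step is $e_1$ and $B$ if it
is $-e_2$. Put
\begin{equation}\label{eq:D}
 \Pi_w=S_w1_{g(w)}S_w^{-1},\qquad
 D_{p,q}=I-\prod_{w\in\gamma:\ \beta_w\le p,\ \alpha_w\le q}\Pi_w .
\end{equation}
The product runs over a finite segment of $\gamma$, in the order of the path.
Finally, let
\[
 p_{i,-}=\beta_i,\quad p_{i,+}=\alpha_i,\qquad
 \psi_{i,-}=S_{(\beta_i,\alpha_i)}1_{r_i},\quad
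 \ph_{i,+}=S_{(\alpha_i,\beta_i)}1_{r_i}.
\]
Define $\ph_{i,-}$, $\psi_{i,+}$, $G$, $E$, and the skew kernel
$M=M(\gamma,g)$ from these by \eqref{eq:phi-psi}--\eqref{eq:E}.

\begin{lemma}[Triangularity]\label{lem:triangular}
Let $w\in\LL$ and $u\in\ZZ$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d=p_\nu-\alpha_w\ge0$, then $S_w^{-1}\ph_\nu\delta_u$ vanishes below
$u-d$. Hence $\Pi_w$ fixes $\ph_\nu\delta_u$ if $w\in\gamma$ and $u>g(w)+d$.
\item If $d=\beta_i-\beta_w\ge0$, then $S_w^*\psi_{i,-}\delta_u$ vanishes below
$u-d$. Hence $\Pi_w^*$ fixes $\psi_{i,-}\delta_u$ if $w\in\gamma$ and
$u>g(w)+d$.
\end{enumerate}
In particular, in an allowed state, for $w\in\gamma\cap\cC_j$ and
$\nu=(j,\pm)$,
\begin{equation}\label{eq:absorb}
 \Pi_w\ph_\nu=\ph_\nu\ \text{ if }\alpha_w=p_\nu,\qquad
 \psi_{j,-}^*\Pi_w=\psi_{j,-}^*\ \text{ if }\beta_w=\beta_j.
\end{equation}
\end{lemma}

\begin{proof}
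Convolution kernels commute, so $S_w^{-1}\ph_\nu$ and $S_w^*\psi_{i,-}$ are both
equal to $A^d$ times a lower triangular kernel. Each factor $A$ lowers the
bottom of a support by at most one. For \eqref{eq:absorb}, take $d=0$ and note
that only the columns with $u>r_j\ge g(w)$ are nonzero.
\end{proof}

We record why the products below are legitimate. The kernels $A^{\pm1}$,
$B^{\pm1}$, $H$, and $1_m$ have uniformly summable rows and columns, so they act
on both $\ell^1$ and $\ell^\infty$. The columns of $\psi_\nu$ are in $\ell^1$,
those of $\ph_\nu$ are in $\ell^\infty$, and $H\ph_\nu=\psi_\nu$. The columns of
$D_{p,p_\nu}\ph_\nu$ are in $\ell^1$. Indeed,
\begin{equation}\label{eq:telescope}
 I-\Pi_{w_1}\cdots\Pi_{w_k}
 =\sum_{l=1}^k\Pi_{w_1}\cdots\Pi_{w_{l-1}}S_{w_l}(I-1_{g(w_l)})S_{w_l}^{-1},
\end{equation}
and $(I-1_{g(w_l)})S_{w_l}^{-1}\ph_\nu\delta_u$ has finite support by
Lemma~\ref{lem:triangular}(i).

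\subsection{Rank-one and rank-two identities for one cell}
Consider the update at $w$. Let $Y=\Pi_{w-e_1}\Pi_{w^-}\Pi_{w-e_2}$, and let
$Y_\omega=\Pi_{w-e_1}\Pi_w\Pi_{w-e_2}$ be the product that replaces it when
$\omega_w=\omega$.

\begin{lemma}\label{lem:local}
There are $\xi,\xi'\in\ell^1$ such that, if $w$ is off the wall,
\[
 Y_1=Y_0-\xi\otimes\xi',\qquad Y=Y_0-\theta_w\,\xi\otimes\xi',
\]
and, if $w$ is on the wall,
\[
 Y_1^*HY_1=Y_0^*HY_0-\xi\wedge\xi',\qquad
 Y^*HY=Y_0^*HY_0-\theta_w\,\xi\wedge\xi'.
\]
\end{lemma}

\begin{proof}
The denominators in \eqref{eq:AB} cancel in every $\Pi$, so we drop them in this
proof. Let $k,m,l,m'$ be the heights at $w-e_1,w^-,w-e_2,w$; then $k,l\ge m$.
Remove the outer factors $S_{w-e_1}$ and $S_{w-e_2}^{-1}$, which are common to
$Y,Y_0,Y_1$. At the wall, use also $S_w^*HS_w=S_{w^-}^*HS_{w^-}=H$. We are left
to compare
\[
 \begin{array}{lcc}
 &\text{before}&\text{after}\\[2pt]
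 \text{bulk:}&1_kB1_mA1_l&1_kA1_{m'}B1_l\\[2pt]
 \text{wall:}&(1_mA1_l)^*H(1_mA1_l)\quad&(1_{m'}B1_l)^*H(1_{m'}B1_l).
 \end{array}
\]

Suppose first that $m=-\infty$ or $\max(k,l)>m$. Then $m'=\max(k,l)$ for both
values of $\omega$. We have $1_kB1_m=1_kB$ if $k>m$, and $1_mA1_l=A1_l$ if
$l>m$. Also $1_kA1_k=1_kA$ and $1_lB1_l=B1_l$. So the projections $1_m$ and
$1_{m'}$ can be deleted. Since $A,B,H$ commute, the expressions before and after
agree, and we take $\xi=0$.

Otherwise $k=l=m$ is finite and $m'=m+\omega$. With $\delta=\delta_{m+1}$,
\begin{equation}\label{eq:edge}
 1_mA1_m=A1_m-\eps\,\delta_m\otimes\delta,\qquad
 1_{m+\omega}B1_m=B1_m-\omega\,\delta\otimes\delta.
\end{equation}
As $1_mB\delta_m=\eps\delta$ and $1_mA\delta=\delta$, the two bulk expressions
are
\[
 1_mAB1_m-\eps^2\,\delta\otimes\delta\qquad\text{and}\qquad
 1_mAB1_m-\omega\,\delta\otimes\delta.
\]
This proves the first claim. By \eqref{eq:edge} and $H^*=-H$, the two wall
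expressions are
\[
 1_mAHB1_m-\eps\,(1_mBH\delta_m)\wedge\delta\qquad\text{and}\qquad
 1_mAHB1_m-\omega\,(1_mAH\delta)\wedge\delta.
\]
For $u\ge m+2$, the definition of $H$ gives
\[
 (BH\delta_m)(u)=(c+\eps)H(u,m+1),\qquad (AH\delta)(u)=(1+\eps c)H(u,m+1).
\]
The entry at $u=m+1$ does not contribute to a wedge with $\delta$. Thus the
corrections are $\eps(\eps+c)$ and $\omega(1+\eps c)$ times the same kernel
$(1_mH\delta)\wedge\delta$. By \eqref{eq:theta}, this proves the second claim.
\end{proof}

\subsection{The one-step backward equation}

\begin{proposition}\label{prop:backward}
Let $M$ be the kernel of an allowed state, let $w$ be the next vertex of
$\Lambda$, and let $M^{(\omega)}$ be the kernel after the update when
$\omega_w=\omega$. For every finite $\mathcal I$,
\[
 \Pf(M_{\mathcal I})=(1-\theta_w)\Pf(M^{(0)}_{\mathcal I})
 +\theta_w\Pf(M^{(1)}_{\mathcal I}).
\]
\end{proposition}

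\begin{proof}
We show that $M^{(0)},M^{(1)},M$ are the values at $s=0,1,\theta_w$ of a family
$M^{(0)}+s\,f\wedge f'$. This suffices. The Pfaffian of a $2m\times2m$ matrix is
the coefficient of $\Omega^m/m!$ for the associated two-form $\Omega$, and the
two-form $f\wedge f'$ has square zero. So each Pfaffian minor is affine in $s$.

\smallskip\noindent\emph{1. Products that do not contain $w$.}
We claim that the update does not change
\begin{equation}\label{eq:unchanged}
 D_{p,p_\nu}\ph_\nu\ \text{ if }p_\nu<\alpha_w,\qquad
 \psi_\mu^*D_{p_\mu,q}\ \text{ if }p_\mu<\beta_w.
\end{equation}
In the first case, let $\nu=(j,\pm)$. The product \eqref{eq:D} can only lose the
factor $\Pi_{w^-}$. If it does, then $\alpha_{w^-}=p_\nu$ and this factor is the
last one. Moreover $w^-\in\cC_j$: for the plus label this follows from
\eqref{eq:antichain}, and for the minus label from
$\beta_{w^-}\le\alpha_{w^-}=\beta_j\le\alpha_j$. So $\ph_\nu$ absorbs the factor
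by \eqref{eq:absorb}. In the second case, a lost factor has $\beta_{w^-}=p_\mu$
and is the first one. Now \eqref{eq:antichain} forces $\mu$ to be a minus label
$(i,-)$, with $w^-\in\cC_i$. So $\psi_\mu^*$ absorbs the factor.

If instead $p\ge\beta_w$ and $q\ge\alpha_w$, then $D_{p,q}=I-U_pYV_q$, where
$U_p$ and $V_q$ collect the earlier and the later factors. Here $U_p$ does not
depend on $q$, and $V_q$ does not depend on $p$. The update replaces $Y$ by
$Y_\omega$.

\smallskip\noindent\emph{2. An update in the bulk.}
By Lemma~\ref{lem:local}, the three states correspond to the middle factor
$Y_0-s\,\xi\otimes\xi'$ with $s=0,1,\theta_w$. Put
\[
 \xi_0=U_\infty\xi,\qquad
 y_\mu=\ind_{\{p_\mu\ge\beta_w\}}\psi_\mu^*U_{p_\mu}\xi,\qquad
 z_\nu=\ind_{\{p_\nu\ge\alpha_w\}}(V_{p_\nu}\ph_\nu)^*\xi'.
\]
By Step~1, for all labels, $\psi_\mu^*D_{\mu\nu}\ph_\nu$ and $G_\nu$ exceed their
values at $s=0$ by $s\,y_\mu\otimes z_\nu$ and $s\,\xi_0\otimes z_\nu$. Insert
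this in \eqref{eq:M}. The $s^2$ term vanishes because $\xi_0^*H\xi_0=0$, and we
obtain
\[
 M^{(0)}-s\,\bigl(y+(G^{(0)})^*H\xi_0\bigr)\wedge z .
\]

\smallskip\noindent\emph{3. An update at the wall.}
Let $w=(k,k)$. If $p_\mu<k$, then $\psi_\mu^*D_{\mu\nu}$, $D_{\nu\mu}\ph_\mu$,
and $G_\mu$ are unchanged by \eqref{eq:unchanged}. Also $G_\mu=0$, since its
product is empty after the update. So the rows and columns of $M$ with label
$\mu$ do not change.

If $p_\mu,p_\nu\ge k$, then
$D_{\mu\nu}\ph_\nu=G_\nu=\ph_\nu-YV_{p_\nu}\ph_\nu$, and likewise with $\mu,\nu$
exchanged. Using $H\ph=\psi$ and $H^*=-H$, we complete the square in
\eqref{eq:M}:
\begin{align*}
 M_{\mu\nu}
 &=E_{\mu\nu}+\ph_\mu^*\psi_\nu-(\ph_\mu-G_\mu)^*(\psi_\nu-HG_\nu)\\
 &=E_{\mu\nu}+\ph_\mu^*\psi_\nu
   -(V_{p_\mu}\ph_\mu)^*\bigl(Y^*HY\,V_{p_\nu}\ph_\nu\bigr).
\end{align*}
Each product pairs a column in $\ell^\infty$ with a column in $\ell^1$. The same
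formula with $Y_\omega$ gives $M^{(\omega)}_{\mu\nu}$. By Lemma~\ref{lem:local},
the three kernels are $M^{(0)}+s\,f\wedge f'$, where
$f_\mu=\ind_{\{p_\mu\ge k\}}(V_{p_\mu}\ph_\mu)^*\xi$ and $f'$ is defined in the
same way from $\xi'$.
\end{proof}

\section{Finiteness, support, and terminal value}\label{sec:values}

We now study $F(\gamma,g):=\Pf(J+M(\gamma,g))$ for a fixed state. Choose
$N\in\ZZ$ so large that
\[
 N_j:=N+\beta_j>r_j\quad(1\le j\le n),\qquad
 g(w)\le N+\beta_w\quad(w\in\gamma,\ \alpha_w\le\alpha_n).
\]
For $u>N_i$, Lemma~\ref{lem:triangular}(ii), applied at $w$ and at $o_j$, gives
\begin{equation}\label{eq:high}
 \begin{aligned}
 \Pi_w^*\psi_{i,-}\delta_u&=\psi_{i,-}\delta_u
   &&(w\in\gamma,\ \beta_w\le\beta_i,\ \alpha_w\le\alpha_n),\\
 (\psi_{i,-}^*\ph_{j,+})(u,v)&=0&&(j\ge i,\ v\le N_j).
 \end{aligned}
\end{equation}

\subsection{Finiteness}

\begin{lemma}\label{lem:finite}
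Only subsets of $\mathcal I_N=\{(j,u):r_j<u\le N_j\}$ contribute to the series
\eqref{eq:pf}. Hence $F(\gamma,g)$ is the Pfaffian of the finite matrix
$(J+M)_{\mathcal I_N}$.
\end{lemma}

\begin{proof}
The rows at $(j,u)$ vanish when $u\le r_j$. Let $\mu=(i,-)$ and $u>N_i$. If
$w\in\gamma$ and $\alpha_w\le\beta_i$, then $g(w)+\beta_i-\alpha_w\le N_i$, so
$\Pi_w$ fixes $\ph_\mu\delta_u$ by Lemma~\ref{lem:triangular}(i). Together with
the first line of \eqref{eq:high}, this shows that row $(\mu,u)$ of $M$ equals
that of $E$. By the second line, it is supported on the columns $(j,+,v)$ with
$j>i$ and $v>N_j$. If $\mathcal I$ contains a point $(i,u)$ with $u>N_i$, choose
one with $i$ maximal. Its minus row in $M_{\mathcal I}$ is zero.
\end{proof}

\subsection{Support}

\begin{proposition}\label{prop:support}
If the state is not allowed, then $F(\gamma,g)=0$.
\end{proposition}

\begin{proof}
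Let $w\in\gamma\cap\cC_k$ with $\ell:=g(w)>r_k$, and note that $\ell\le N_k$. We
find a null vector $f$ of $(J+M)_{\mathcal I_N}$ whose only nonzero components
are plus components $f_j$, $j\ge k$, supported in $(r_j,N_j]$. Let $Q_j$ be the
product of the projections along $\gamma$ from $w$ to the last vertex with first
coordinate at most $\alpha_j$. Put
\[
 \Phi=\sum_{j\ge k}\ph_{j,+}f_j,\qquad Z=\sum_{j\ge k}Q_j\ph_{j,+}f_j .
\]

We first show that $Z=0$ amounts to at most $N_k-\ell$ linear equations. Each
$Q_j$ begins with $\Pi_w$, so $S_w^{-1}Z$ vanishes on $(-\infty,\ell]$. For
$u>N_k$, \eqref{eq:high} gives
$(S_{o_k}^{-1}Z)(u)=(\psi_{k,-}^*Z)(u)=(\psi_{k,-}^*\Phi)(u)=0$. By the
triangularity of $A$ and $B$, the vector
\[
 B^{\beta_k-\beta_w}S_w^{-1}Z=A^{\alpha_k-\alpha_w}S_{o_k}^{-1}Z
\]
is therefore supported in $(\ell,N_k]$, and it determines $Z$.

Next suppose that $Z=0$. For $p\ge\beta_w$ and $j\ge k$ we have
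$D_{p,\alpha_j}=I-U_pQ_j$, with $U_p$ independent of $j$. Hence
\begin{equation}\label{eq:collapse}
 \sum_{j\ge k}D_{p,\alpha_j}\ph_{j,+}f_j=\Phi\qquad(\beta_w\le p\le\infty).
\end{equation}
Every vertex of $\gamma$ has second coordinate at most
$\max(0,\beta_1)\le\alpha_j$, so $D_{\alpha_j,p_\mu}\ph_\mu=G_\mu$. Thus the last
two terms of \eqref{eq:M} contribute $G_\mu^*H\Phi-G_\mu^*H\Phi=0$ to
$(Mf)_\mu$. Now let $\mu$ be a plus label, or a minus label $(i,-)$ with
$i\le k$. Then $p_\mu\ge\beta_k\ge\beta_w$, so the second term of \eqref{eq:M}
contributes $-\psi_\mu^*\Phi$ by \eqref{eq:collapse}. By \eqref{eq:E} and
$\psi_{i,-}^*\ph_{i,+}=1_{r_i}$, the kernel $J+E$ contributes $\psi_\mu^*\Phi$.
So $((J+M)f)_\mu=0$ for these labels.

It therefore suffices to impose $Z=0$ and the rows $(i,-,u)$ with $i>k$ and
$r_i<u\le N_i$. These are at most $N_k-\ell+\sum_{i>k}(N_i-r_i)$ homogeneous
equations in $\sum_{j\ge k}(N_j-r_j)$ unknowns. Since $\ell>r_k$, they have a
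nonzero solution, and Lemma~\ref{lem:finite} gives $F=0$.
\end{proof}

\subsection{The terminal value}

\begin{proposition}\label{prop:terminal}
If $(\gamma_L,g)$ is allowed, then $F(\gamma_L,g)=1$.
\end{proposition}

\begin{proof}
Since $o_i\in\gamma_L$, the coordinates of the wall vertex of $\gamma_L$ are at
least $\beta_i$. So every $w\in\gamma_L$ has $\alpha_w\ge\beta_i$, and equality
implies $w\in\cC_i$. By \eqref{eq:absorb}, $D_{p,\beta_i}\ph_{i,-}=0$ for all
$p$ and $i$. Consequently $M_{(i,-),(j,-)}=0$, and
\[
 M_{(i,-),(j,+)}=-\psi_{i,-}^*D_{\beta_i,\alpha_j}\ph_{j,+}\qquad(j\le i).
\]
The vertices in this product lie in $\cC_i$. Those with $\beta_w=\beta_i$ come
first, and $\psi_{i,-}^*$ absorbs their projections. Any other one comes after
$o_i$ on $\gamma_L$. This forces $j=i$ and $\alpha_w=\alpha_i$, so $\ph_{i,+}$
absorbs its projection. The displayed block is therefore zero.

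Thus a row with label $(i,-)$ is supported on the labels $(j,+)$ with $j>i$.
Taking $i$ maximal, we find a zero row in $M_{\mathcal I}$ for every nonempty
$\mathcal I$.
\end{proof}

\section{Identification of the Pfaffian formula}\label{sec:proof}

\subsection{The lattice formula}
The means \eqref{eq:theta} lie in $[0,1]$ for every $c\ge0$, so the lattice
model is also defined for $c\ge1$.

\begin{theorem}\label{thm:lattice}
For $0\le c<1/\eps$ and all nondecreasing initial heights $g$ on $\gamma_0$,
\[
 \PP\bigl(g(o_j)\le r_j,\ 1\le j\le n\bigr)=\Pf\bigl(J+M(\gamma_0,g)\bigr).
\]
\end{theorem}

\begin{proof}
Let $c<1$. We claim that $F(\gamma_k,g)$, $0\le k\le L$, is a martingale. From
an allowed state this is Proposition~\ref{prop:backward}. A state that is not
allowed remains so. Indeed, if a vertex $w^-\in\cC_j$ with $g(w^-)>r_j$ is
replaced, then $w^-\ne o_j$. So one of $w^-+e_1$ and $w^-+e_2$ lies in $\cC_j$
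(the first, if $w^-$ is on the wall). That vertex stays on the staircase and has
height at least $g(w^-)$. In this case $F$ is zero before and after the update,
by Proposition~\ref{prop:support}. This proves the claim.

Since $g$ is nondecreasing, the last state is allowed exactly when
$g(o_j)\le r_j$ for all $j$. By Propositions~\ref{prop:support}
and~\ref{prop:terminal}, $F(\gamma_L,g)$ is the indicator of this event. Taking
expectations proves the theorem for $c<1$.

It remains to see that both sides are analytic in $|c|<1/\eps$. The left side is
a polynomial in $\eps(\eps+c)/(1+\eps c)$. For $1\le\kappa<1/\eps$, the
operators $A^{\pm1}$, $B^{\pm1}$, and $1_m$ preserve the condition
$\sum_u\kappa^{|u|}|f(u)|<\infty$, and $|H(u,v)|\le\kappa^{|u|+|v|}$ for
$|c|\le\kappa$. The finitely supported vectors that arise from
\eqref{eq:telescope} are polynomial in $c$. So every entry of $M$ is analytic.
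The minors that vanish for $c\in[0,1)$ by Lemma~\ref{lem:finite} then vanish
identically, and the right side is a finite sum of analytic functions.
\end{proof}

\subsection{The Poisson limit}\label{subsec:limit}
Fix the data of Theorem~\ref{thm:main}. For a space-time point $\zeta=(s,y)$,
put
\[
 \lceil\zeta\rceil
 =\bigl(\lceil(s+y)/\eps\rceil,\ \lceil(s-y)/\eps\rceil\bigr)\in\LL .
\]
Take $o_j=\lceil(t,x_j)\rceil$, and take $g=r_0$ on $\gamma_0$. Explicitly,
\begin{equation}\label{eq:g0}
 g(k,-k)=h(k\eps),\qquad g(k+1,-k)=\max_{[k\eps,(k+1)\eps]}h .
\end{equation}
For small $\eps$ the hypotheses of Theorem~\ref{thm:lattice} hold. Write
$M^\eps=M(\gamma_0,g)$.

\begin{proposition}\label{prop:prob-limit}
As $\eps\downarrow0$, the law of $(g(o_j))_{j\le n}$ converges in total
variation to that of $(h(t,x_j))_{j\le n}$.
\end{proposition}

\begin{proof}
The numbers of nucleations $\zeta$ with $\lceil\zeta\rceil=w$, for
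$w\in\Lambda$, are independent Poisson variables. Their means are $\eps^2$ off
the wall and $c\eps+\eps^2/2$ on it. So they are positive with probability
$\theta_w+O(\eps^4)$ at the $O(\eps^{-2})$ bulk vertices, and with probability
$\theta_w+O(\eps^2)$ at the $O(\eps^{-1})$ wall vertices. At a cost of $O(\eps)$
in total variation, we may let $\omega_w$ be the indicator that
$w=\lceil\zeta\rceil$ for some nucleation.

For $w\in\Lambda$ we have $r_0(w)=\max\{r_0(w-e_1),r_0(w-e_2)\}$. Induction in
\eqref{eq:rule} then gives
\begin{equation}\label{eq:lattice-lpp}
 g(o_j)=r_0(o_j)\vee\max_{w_1,\ldots,w_k}\bigl(r_0(w_1^-)+k\bigr),
\end{equation}
where $k\ge1$, all $\omega_{w_l}=1$, $w_l\preceq w_{l+1}^-$, and
$w_k\preceq o_j$. Almost surely, a bounded region contains finitely many
nucleations $(s,y)$, no two of them share a value of $s+y$ or of $s-y$, and no
$y\pm s$ is a breakpoint of $h$. So, for all small $\eps$ and all distinct
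nucleations $\zeta,\zeta'$ in the region,
\[
 \zeta\preceq\zeta'\iff\lceil\zeta\rceil\preceq\lceil\zeta'\rceil^-,\qquad
 \zeta\preceq(t,x_j)\iff\lceil\zeta\rceil\preceq o_j,\qquad
 r_0(\lceil\zeta\rceil^-)=r_0(\zeta).
\]
Also $r_0(o_j)=r_0(t,x_j)$ for small $\eps$ by \eqref{eq:usc}, because
$o_j\succeq(t,x_j)$. Hence \eqref{eq:lattice-lpp} and \eqref{eq:lpp} almost
surely agree for all small $\eps$.
\end{proof}

The corresponding statement for the Pfaffians is proved in
Appendix~\ref{sec:analytic}.

\begin{proposition}\label{prop:pf-limit}
As $\eps\downarrow0$, $\Pf(J+M^\eps)\to\Pf(J+JK)$.
\end{proposition}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For all small $\eps$ we have $c<1/\eps$, so Theorem~\ref{thm:lattice} gives
\[
 \PP\bigl(g(o_j)\le r_j,\ 1\le j\le n\bigr)=\Pf(J+M^\eps).
\]
Let $\eps\downarrow0$ and apply Propositions~\ref{prop:prob-limit}
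and~\ref{prop:pf-limit}.
\end{proof}

\appendix
\section{Convergence of the Fredholm Pfaffians}\label{sec:analytic}

We treat the continuum kernel \eqref{eq:M} and the lattice kernels $M^\eps$
together. Fix $\sigma\ge0$. Constants are uniform for bounded $t$, complex $c$
with $|c|\le e^\sigma$, and small $\eps$.

On $\gamma_0$, the product in \eqref{eq:D} runs from $(a,-a)$ to $(q,-q)$, where
$a=\max(0,-p)$. It is empty if $a>q$. Consider the walk along this segment whose
steps have the stochastic matrices $A$ and $B$ alternately. Let
$P^\eps_{a,q}(u,v)$ be the probability that this walk, started at $u$, is at or
below $g$ at some vertex and ends at $v$. Then
$D_{p,q}=(AB)^aP^\eps_{a,q}(AB)^{-q}$. For $\nu=(j,\pm)$, it follows that
\begin{equation}\label{eq:grouped}
 D_{p,p_\nu}\ph_\nu=
 \begin{cases}
 (AB)^a\,P^\eps_{a,p_\nu}\,B^{-\alpha_j-\beta_j}\,R_\pm1_{r_j}
   &\text{on the lattice},\\[2pt]
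 e^{a\Delta}\,P^h_{a,p_\nu}\,e^{2t(I-\tau_-)}\,R_\pm1_{r_j}
   &\text{in the continuum},
 \end{cases}
\end{equation}
where $R_+=I$ and $R_-=H_-^{-1}$.

For each $\lambda>0$, convolution kernels $\Gamma$ with finite norm
$\sum_d|\Gamma(0,d)|e^{\lambda|d|}$ form a commutative Banach algebra. In it,
$A=\exp(\eps(\tau_+-I)+O(\eps^2))$, and similarly for $B$. Therefore
\begin{equation}\label{eq:free}
 A^kB^l=e^{\eps k(\tau_+-I)+\eps l(\tau_--I)}+O(\eps)
 \qquad\text{for }|k|,|l|\le C/\eps .
\end{equation}
We call these kernels and their limits \emph{free factors}. Their entries are
$O(e^{-\lambda|u-v|})$ for every $\lambda$. By \eqref{eq:free}, each free factor
in $M^\eps$ converges to its continuum counterpart. For example,
$S_{o_j}\to S_{t,x_j}$.

\begin{lemma}\label{lem:bound}
Put $\eta_{i,-}=\sigma+2i$ and $\eta_{i,+}=-\sigma-2i$. Both the continuum and
the lattice kernels satisfy
\[
 e^{\eta_\mu|u|+\eta_\nu|v|}\,|M_{\mu\nu}(u,v)|\le Ce^{-|u|-|v|}.
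\]
\end{lemma}

\begin{proof}
Let $P$ be either hitting kernel in \eqref{eq:grouped}, and let $h_*\in\ZZ$ bound
$h$ from above on the relevant bounded interval. A path from $z$ to $z'>r_j$
that hits the profile makes at least
\[
 \max(z-h_*,\ z'-h_*,\ z'-z)\ge\tfrac12(|z|+|z'|)-C
\]
jumps. The number of jumps is binomial or Poisson with bounded mean, so each of
its exponential moments is bounded. By Markov's inequality, for every $\lambda$,
\begin{equation}\label{eq:hit-bound}
 P(z,z')\le C_\lambda e^{-\lambda(|z|+|z'|)}\qquad(z'>r_j).
\end{equation}
The factor to the right of $P$ in \eqref{eq:grouped} is lower triangular, has
bounded entries, and ends with $1_{r_j}$. The factor to the left is free. Hence,
for every $\lambda$,
\[
 |(D_{p,p_\nu}\ph_\nu)(z,v)|\le C_\lambda e^{-\lambda(|z|+|v|)}.
\]
Next, $|H(z,u)|$ and $|\psi_{i,+}(z,u)|$ are at most $Ce^{\sigma(|z|+|u|)}$,
while $\psi_{i,-}$ and $\ph_{i,+}$ obey the bound for free factors. Take
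$\lambda=\sigma+2n+1$, and put $b_{i,-}(u)=e^{-\lambda|u|}$ and
$b_{i,+}(u)=e^{\sigma|u|}$. The last three terms of \eqref{eq:M}, and the
$(+,+)$ blocks of $E$, are then at most $Cb_\mu(u)b_\nu(v)$. This is enough,
since $e^{\eta_\mu|u|}b_\mu(u)\le e^{-|u|}$.

Up to transposition, only the blocks $E_{(i,-),(j,+)}$ with $i<j$ remain. They
are $O(e^{-\lambda|u-v|})$, and
\[
 (\sigma+2i)|u|-(\sigma+2j)|v|
 \le-|u|-|v|+(\sigma+2i+1)(|u|-|v|)\le-|u|-|v|+\lambda|u-v|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hitting}
Let $0\le a\le b$. Entrywise, $P^h_{a',b'}\to P^h_{a,b}$ as $(a',b')\to(a,b)$
with $0\le a'\le a$ and $b'\ge b$. Also
$P^\eps_{\lfloor a/\eps\rfloor,\lceil b/\eps\rceil}\to P^h_{a,b}$ entrywise as
$\eps\downarrow0$.
\end{lemma}

\begin{proof}
Realize $X$, with $X(a)=u$, from two independent rate-one Poisson processes of
up and down jumps on $\mathbb R$. Almost surely no jump occurs at $a$, at $b$, or
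at a breakpoint of $h$. For $(a',b')$ close to $(a,b)$, the walk is then constant
on $[a',a]$ and on $[b,b']$. By \eqref{eq:usc}, it hits $h$ on $[a',b']$ if and
only if it does so on $[a,b]$. This proves the first limit.

For the second, take $a'=\eps\lfloor a/\eps\rfloor$ and
$b'=\eps\lceil b/\eps\rceil$. On each interval $[k\eps,(k+1)\eps]$, let the
lattice walk step up if $X$ has an up jump there, and step down if $X$ has a down
jump there. Since $1-e^{-\eps}=\eps/(1+\eps)+O(\eps^2)$, this changes its law by
$O(\eps)$ in total variation. Almost surely, for all small $\eps$, each of these
intervals in $[a',b']$ contains at most one jump, and on each of them $X$ or $h$
is constant. By \eqref{eq:g0}, the lattice walk then hits $g$ if and only if $X$
hits $h$ on $[a',b']$, and the two walks end at the same height.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:defined} and~\ref{prop:pf-limit}]
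By \eqref{eq:grouped}, each entry of the kernel is a finite sum of series whose
terms are products of entries of free factors, hitting kernels, $H$, and
$H_-^{-1}$. The proof of Lemma~\ref{lem:bound} gives these series a summable
majorant that does not depend on $t$, $c$, or $\eps$. Their terms are
polynomials in $c$, and $\sigma$ is arbitrary. So the continuum entries are well
defined and entire.

Now let $\eps\downarrow0$, or let the time decrease to $t$ in the continuum
kernel. The free factors converge. The lattice value of $p_\mu$ is the continuum
value divided by $\eps$ and rounded up. So in both limits, a hitting interval
that is empty at time $t$ is eventually empty, and a nonempty one is approached
from outside as in Lemma~\ref{lem:hitting}. By dominated convergence, every
entry converges to the continuum entry at time $t$.

Since $\eta_{i,-}+\eta_{i,+}=0$, the weights in Lemma~\ref{lem:bound} do not
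change $\Pf(M_{\mathcal I})$. For $|\mathcal I|=m$, Hadamard's inequality and
$\Pf^2=\det$ give
\[
 |\Pf(M_{\mathcal I})|\le(2m)^{m/2}C^m\prod_{(i,u)\in\mathcal I}e^{-2|u|}.
\]
The sum of the right side over $|\mathcal I|=m$ is at most
$(2m)^{m/2}C_1^m/m!$, which is summable in $m$. So \eqref{eq:pf} converges
absolutely, and both limits pass through it.
\end{proof}

\end{document}
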